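# A short proof of Hubery's theorem on irreducible components of quiver Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubery proved that the direct sum morphism for Grassmannians of submodules is separable and that their irreducible components satisfy a Krull–Schmidt theorem. He also determined when a direct sum of components is a component. We prove all three statements, in every characteristic, using one affine chart and elementary dimension counts. The key point is that the off-diagonal equations of the Grassmannian of a direct sum are linear in the off-diagonal coordinates.

## 1. The theorem

Let $K$ be an algebraically closed field and $\Lambda$ a finitely generated $K$-algebra. Modules are finite-dimensional, and $\operatorname{Hom}$, $\operatorname{End}$ and $\operatorname{Aut}$ are over $\Lambda$ unless marked otherwise.

Let $\operatorname{Gr}(M,d)$ be the projective scheme of $d$-dimensional submodules of $M$. It need not be reduced, even generically. A *component* is an irreducible component with its reduced structure. The group $\operatorname{Aut}(M)$ is open in the vector space $\operatorname{End}(M)$. It is therefore smooth and irreducible, and it preserves every component.

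Given $M=M_1\oplus\dots\oplus M_n$ and components $X_i\subset\operatorname{Gr}(M_i,d_i)$, write $\overline{X_1\oplus\dots\oplus X_n}$ for the closure of the irreducible set
$$\{g(U_1\oplus\dots\oplus U_n): g\in\operatorname{Aut}(M),\ U_i\in X_i\}.$$

A *pair* $(U\subset M)$ is a module with a submodule. We regard pairs as modules over the algebra $\Lambda(2)$ of upper triangular $2\times2$ matrices over $\Lambda$. A morphism $(U\subset M)\to(V\subset N)$ is a homomorphism $M\to N$ sending $U$ into $V$, and direct summands of pairs are pairs. A component of $\operatorname{Gr}(M,d)$ is *generically indecomposable* if $(U\subset M)$ is indecomposable for general $U$ in it. Here "general" means "in some dense open subset".

The pull-back of $N\to N/V$ along $\phi\in\operatorname{Hom}(U,N/V)$ is
$$W_\phi=\{(u,n)\in U\oplus N:\phi(u)=n+V\}.$$
It gives an extension of pairs
$$0\to(V\subset N)\to(W_\phi\subset M\oplus N)\to(U\subset M)\to0.\tag{1}$$

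**Theorem** (Hubery [Hu]).

**(i)** *The direct sum morphism*
$$\Theta:\operatorname{Aut}(M\oplus N)\times\operatorname{Gr}(M,d)\times\operatorname{Gr}(N,e)\to\operatorname{Gr}(M\oplus N,d+e),\qquad(g,U,V)\mapsto g(U\oplus V),$$
*is separable. That is, for all components $X\subset\operatorname{Gr}(M,d)$ and $Y\subset\operatorname{Gr}(N,e)$, its restriction $\operatorname{Aut}(M\oplus N)\times X\times Y\to\overline{X\oplus Y}$ induces a separable extension of function fields.*

**(ii)** *Every component of $\operatorname{Gr}(M,d)$ has the form $\overline{X_1\oplus\dots\oplus X_n}$, where $M=\bigoplus M_i$, $d=\sum d_i$, and each $X_i\subset\operatorname{Gr}(M_i,d_i)$ is a generically indecomposable component. The $(M_i,X_i)$ are unique up to order and isomorphism.*

**(iii)** *For components $X\subset\operatorname{Gr}(M,d)$ and $Y\subset\operatorname{Gr}(N,e)$, the set $\overline{X\oplus Y}$ is a component if and only if, for general $(U,V)\in X\times Y$, every pull-back along a map $U\to N/V$ or $V\to M/U$ gives a split extension of pairs.*

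The meaning of separability in (i) is that of [Hu, §§2.3, 7.3.1].

### Previous proofs

The model for the theorem is the work of Crawley-Boevey and Schröer on module varieties [CBS]. They proved the analogue of (iii) using deformations over $K[[t]]$ and a valuative criterion. They also proved the analogue of (ii), which they credit in part to de la Peña.

For Grassmannians, the only proof I know is Hubery's [Hu, §§2–5, 7]. It develops a jet-space criterion for components, using Greenberg's approximation theorem, and a separability criterion, using fppf quotients and transporters. It then verifies these criteria through a version of Voigt's lemma and an order-by-order block diagonalisation over power series.

### What is new

The contribution of this note is an elementary proof of (i) and (iii), which needs none of this machinery. There are two simplifications.

* The deformation theory is replaced by Lemma 1(b), whose proof uses one nonzero minor and Krull's principal ideal theorem.
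* Like Hubery, we obtain separability by comparing the fibres of $\Theta$ with its differential. However, we need only an explicit subset of each fibre and an explicit subspace of the image of the differential. The two resulting bounds coincide (Lemma 2).

For (ii) we adapt the Krull–Schmidt argument of [CBS, §2] and [Hu, §5], and claim no novelty. The linear spaces in Lemma 1(a) are familiar from [CC], and Hubery also uses them for the "only if" half of (iii). Separating diagonal from off-diagonal coordinates reflects the standard torus action that rescales one summand, used for example in [DWZ].

### Standard facts

The theorem concerns components with their reduced structure, so we work with varieties and their $K$-points. Section 6 explains why allowing points over larger fields changes nothing. Write $\dim_pP$ for the largest dimension of a component of $P$ through $p$. Besides the Krull–Schmidt theorem for finite-dimensional modules, we use three textbook facts.

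**(F1)** A dominant morphism $P\to R$ of irreducible varieties has nonempty fibres of dimension $\dim P-\dim R$ over a dense open subset of $R$ [B, AG.10.1].

**(F2)** The smooth points of a variety form a dense open subset. A dominant morphism $f:P\to R$ of irreducible varieties is separable if $d_pf$ is surjective at some smooth point $p$ with $f(p)$ smooth [B, AG.17.2–17.3].

**(F3)** If $P$ is a closed subset of a vector space, $0\in P$, and $R$ is a linear subspace of codimension $n$, then $\dim_0P\le\dim_0(P\cap R)+n$ [Ha, Proposition I.7.1].

## 2. One affine chart

Put
$$Z=\operatorname{Gr}(M\oplus N,d+e),\qquad F=\operatorname{Gr}(M,d)\times\operatorname{Gr}(N,e),$$
and regard $F$ as a subvariety of $Z$ via $(U,V)\mapsto U\oplus V$. For $W=U\oplus V\in F$, put
$$E=\operatorname{Hom}(M,N)\oplus\operatorname{Hom}(N,M),\qquad Q_W=\operatorname{Hom}(U,N/V)\oplus\operatorname{Hom}(V,M/U).$$
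Thus $E$ is the off-diagonal part of $\operatorname{End}(M\oplus N)$. Restricting to $W$ and reducing modulo $W$ gives a linear map
$$\rho_W:E\to Q_W,\qquad\text{with}\quad\ker\rho_W=\{\gamma\in E:\gamma W\subset W\}.$$

A splitting of (1) is a map $m\mapsto(m,\alpha m)$, with $\alpha\in\operatorname{Hom}(M,N)$, that sends $U$ into $W_\phi$. This means precisely that $\alpha$ induces $\phi$. The same holds with $M$ and $N$ exchanged. Hence *the splitting condition in (iii) holds at $W$ if and only if $\rho_W$ is surjective.*

Fix $W=U\oplus V\in F$. Choose vector space complements $M=U\oplus U'$ and $N=V\oplus V'$, and put $W'=U'\oplus V'$. Taking graphs identifies $A=\operatorname{Hom}_K(W,W')$ with an open subset of the ordinary Grassmannian of $M\oplus N$, with $W$ at the origin. Split $A=A_0\oplus A_1$ into diagonal and off-diagonal parts:
$$A_0=\operatorname{Hom}_K(U,U')\oplus\operatorname{Hom}_K(V,V'),\qquad A_1=\operatorname{Hom}_K(U,V')\oplus\operatorname{Hom}_K(V,U').$$
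Then $F\cap A=Z\cap A_0$.

Each $\lambda\in\Lambda$ acts on $W\oplus W'$ by a block matrix $\begin{pmatrix}a&b\\0&c\end{pmatrix}$, whose dependence on $\lambda$ we suppress. Since $\lambda(w,fw)=(aw+bfw,\,cfw)$, a point $f\in A$ lies in $Z$ exactly when
$$cf-fa=fbf\qquad\text{for all }\lambda.\tag{2}$$
The maps $a,b,c$ are all diagonal, because $M$ and $N$ are submodules. Writing $f=x+y$ with $x\in A_0$ and $y\in A_1$, the off-diagonal part of (2) is therefore
$$cy-ya=xby+ybx\qquad\text{for all }\lambda.\tag{3}$$
**These equations are linear in $y$.** Identify $W'$ with $(M\oplus N)/W$, on which $\lambda$ acts by $c$. For $x=0$, the equations say that $y$ is a module homomorphism, so their solution space is $Q_W\subset A_1$.

**Lemma 1.**

*(a) The linear subspaces $\operatorname{Hom}(U,N/V)$ and $\operatorname{Hom}(V,M/U)$ of $A$ both lie in $Z$.*

*(b) $\dim_WZ\le\dim_WF+\dim Q_W$.*

*Proof.* (a) Let $y\in\operatorname{Hom}(U,N/V)$. The image of $by$ lies in $V$, which $y$ kills. So both sides of (2) vanish for $f=y$. The other case is symmetric.

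(b) Choose a complement $A_1=Q_W\oplus B$. Regard (3) as a homogeneous linear system in $y\in B$, with coefficients polynomial in $x$. At $x=0$ it has only the zero solution, so some minor of size $\dim B$ is nonzero. This minor remains nonzero for $x$ in a neighbourhood of $0$, and there (3) forces $y=0$.

Hence $Z\cap(A_0\oplus B)$ agrees near the origin with $Z\cap A_0=F\cap A$. The subspace $A_0\oplus B$ has codimension $\dim Q_W$ in $A$, so (F3) gives the claim. ∎

## 3. Separability: proof of (i)

Fix components $X$ and $Y$, and put
$$S=X\times Y\subset F,\qquad C=\overline{X\oplus Y},\qquad G=\operatorname{Aut}(M\oplus N),\qquad H=\operatorname{Aut}(M)\times\operatorname{Aut}(N).$$
Then $H$ preserves $S$, and $\dim G=\dim H+\dim E$. From now on $\Theta$ denotes the dominant morphism $G\times S\to C$. Since $GS$ is dense in $C$,
$$\text{every nonempty $G$-stable open subset of $C$ meets $S$.}\tag{4}$$

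Let $r$ be the largest rank of $\rho_W$ for $W\in S$. This rank is attained on a dense open subset of $S$. Indeed, at the point $x\in F\cap A$ of a chart, $\rho$ is represented by
$$\gamma\longmapsto\begin{pmatrix}-x&1\end{pmatrix}\gamma\begin{pmatrix}1\\x\end{pmatrix},\tag{5}$$
which depends polynomially on $x$.

Call $W\in S$ *good* if $\rho_W$ has rank $r$ and $W$ is a smooth point of both $S$ and $C$. The smooth locus of $C$ is $G$-stable, so (F2) and (4) show that the general point of $S$ is good.

**Lemma 2.** *We have $\dim C=\dim S+r$. If $W$ is good, then in the chart centred at $W$,*
$$T_WC=\operatorname{im}d_{(1,W)}\Theta=T_WS\oplus\operatorname{im}\rho_W\ \subset\ A_0\oplus A_1.$$

*Proof.* For any $W\in S$, the fibre $\Theta^{-1}(W)$ contains the points
$$\big((1+\gamma)h^{-1},\ hW\big),\qquad h\in H,\quad\gamma\in\ker\rho_W,\quad 1+\gamma\text{ invertible}.$$
This parametrisation is injective, since the first entry has diagonal part $h^{-1}$ and off-diagonal part $\gamma h^{-1}$. So the fibre has dimension at least
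$$\dim H+\dim E-r=\dim G-r.$$
Every nonempty fibre is a $G$-translate of such a fibre. By (F1), $\dim C\le\dim S+r$.

Now let $W$ be good. Restricting $\Theta$ to $\{1\}\times S$ shows that the image of $d_{(1,W)}\Theta$ contains $T_WS\subset A_0$. It also contains $\operatorname{im}\rho_W\subset A_1$. To see this, take $\gamma\in E$ and write its restriction to $W$ as $(\gamma_0,\rho_W(\gamma)):W\to W\oplus W'$. For $t$ near $0$, the subspace $(1+t\gamma)W$ is the graph of $t\rho_W(\gamma)(1+t\gamma_0)^{-1}$, whose derivative at $t=0$ is $\rho_W(\gamma)$. Thus
$$T_WS\oplus\operatorname{im}\rho_W\ \subset\ \operatorname{im}d_{(1,W)}\Theta\ \subset\ T_WC.$$
The left side has dimension $\dim S+r$, and the right side has dimension $\dim C\le\dim S+r$. So equality holds throughout. ∎

For good $W$, the points $(1,W)\in G\times S$ and $W\in C$ are smooth, and $d_{(1,W)}\Theta$ is surjective. By (F2), $\Theta$ is separable. This proves (i). ∎

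## 4. The criterion: proof of (iii)

We must show that $C$ is a component of $Z$ if and only if $\rho_W$ is surjective for general $W\in S$.

*If.* A general $W\in S$ is good and lies on no other component of $F$. If $\rho_W$ is also surjective, Lemmas 1(b) and 2 give
$$\dim_WZ\le\dim S+\dim Q_W=\dim S+r=\dim C.$$
Any component of $Z$ containing $C$ passes through $W$. It therefore has dimension at most $\dim C$, and so equals $C$.

*Only if.* Suppose $C$ is a component. The union of the other components of $Z$ is closed and $G$-stable. By (4), a general $W\in S$ is good and lies outside this union. The two linear spaces in Lemma 1(a) are irreducible subsets of $Z$ through $W$. So they lie in $C$, and hence in $T_WC$. They span $Q_W$, and Lemma 2 gives
$$Q_W\subset T_WC\cap A_1=\operatorname{im}\rho_W.$$
This proves (iii). ∎

## 5. The decomposition: proof of (ii)

By continuity, $\overline{X_1\oplus\dots\oplus X_n}$ is unchanged when each $X_i$ is replaced by a dense subset. In particular, this operation is associative.

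*Existence.* Let $X$ be a component of $\operatorname{Gr}(M,d)$. We use induction on $\dim M$, taking the empty sum when $M=0$. Fix a decomposition $M=I_1\oplus\dots\oplus I_k$ into indecomposables, and write $M_J=\bigoplus_{j\in J}I_j$. By Krull–Schmidt, every decomposition of $M$ into two summands is carried by an automorphism to some $M_J\oplus M_{J^c}$.

Consequently, every $U\in\operatorname{Gr}(M,d)$ with $(U\subset M)$ decomposable lies in one of the finitely many irreducible closed sets
$$\overline{X'\oplus X''},\tag{6}$$
where $J$ and $J^c$ are nonempty, $0\le d'\le d$, and $X'\subset\operatorname{Gr}(M_J,d')$ and $X''\subset\operatorname{Gr}(M_{J^c},d-d')$ are components.

If none of these sets contains $X$, the complement of their union is dense and open in $X$, so $X$ is generically indecomposable. Otherwise $X$ equals one of them, by maximality, and we apply the induction hypothesis to $X'$ and $X''$.

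*Uniqueness.* Suppose that
$$X=\overline{X_1\oplus\dots\oplus X_n}=\overline{Y_1\oplus\dots\oplus Y_m}$$
with generically indecomposable components $X_i\subset\operatorname{Gr}(M_i,d_i)$ and $Y_j\subset\operatorname{Gr}(N_j,e_j)$. Choose dense open subsets $X_i^\circ\subset X_i$ and $Y_j^\circ\subset Y_j$ whose points give indecomposable pairs and lie on only one component.

By (F1), the images of $\operatorname{Aut}(M)\times\prod X_i^\circ$ and $\operatorname{Aut}(M)\times\prod Y_j^\circ$ both contain dense open subsets of $X$, so they meet. This gives an isomorphism
$$\bigoplus_i(U_i\subset M_i)\cong\bigoplus_j(V_j\subset N_j),\qquad U_i\in X_i^\circ,\quad V_j\in Y_j^\circ.$$
By Krull–Schmidt for $\Lambda(2)$, we have $m=n$ and, after reordering, isomorphisms $M_i\to N_i$ taking $U_i$ to $V_i$. Each induces an isomorphism of Grassmannians, which takes the only component through $U_i$ to the only component through $V_i$. That is, it takes $X_i$ to $Y_i$. This proves (ii) and completes the proof of the theorem. ∎

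## 6. Points over larger fields

In [Hu], generic conditions are imposed on points with values in arbitrary extension fields $L/K$. The theorem holds with that reading too.

For (ii), $\operatorname{End}(I_j)$ is the sum of $K$ and a nilpotent ideal, because $K$ is algebraically closed. Hence $\operatorname{End}(I_j)\otimes_KL$ is local, and $I_j\otimes_KL$ remains indecomposable. By Krull–Schmidt over $L$, the same closed sets (6) contain all $L$-points that give decomposable pairs.

For (iii), rewrite (3) as $(c-xb)y=y(a+bx)$. At a point $x\in F\cap A$, the element $\lambda$ acts on the graph of $x$ by $a+bx$, and on the quotient by $c-xb$. So the solution space of (3) in $A_1$ is the target of $\rho$ at $x$. Thus $\rho$ is surjective exactly when the ranks of the system (3) and the map (5) sum to at least $\dim A_1$. This is a nonvanishing condition on minors defined over $K$, so one open subset describes it for all $L$.
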